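\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\de}{def}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\SE}{\mathrm{SE}(3)}
\numberwithin{equation}{section}

\begin{document}
\title{{\Large A Solution of the Generic Mobility Problem for Spatial Mechanisms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spatial mechanism is a system of rigid bodies in $3$-space, some pairs of which are connected by joints.
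The mobility problem asks for its degree of freedom in terms of the underlying multigraph and the types of the joints.
The classical count of Chebyshev, Gr\"ubler and Kutzbach can fail even if the joints are placed generically.
The correct generic answer was found by Tay for bars, and by Tay and Whiteley for hinges.
In this paper we solve the generic problem for arbitrary joints, where a joint may allow any linear space of relative screws.
The degree of freedom is the maximum, over nested pairs of partitions of the bodies, of a Gr\"ubler-type count with one correction term.
This term records certain cycles of joints with three degrees of freedom.
The formula covers every combination of revolute, prismatic, helical, cylindrical, ball and planar joints, for which it also gives the finite mobility.
It also characterizes the generic rigidity of body-and-cad frameworks with all $21$ kinds of constraints, including the point-point coincidences left open by Lee-St.John and Sidman.
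\end{abstract}

\section{Introduction}

A {\em spatial mechanism} consists of rigid bodies in $\R^3$ and of {\em joints}, each of which restricts the relative motion of two bodies.
The standard joints of engineering are the six {\em lower pairs}: the hinge (revolute joint) and the prismatic, helical, cylindrical, ball and planar joints.
We describe a mechanism by a pair $(G,\bp)$.
Here $G=(V,E)$ is a multigraph with a vertex for each body and an edge for each joint, every edge carries the type of its joint, and $\bp$ places the joints in space.

If the joint $e$ has $f(e)$ degrees of freedom, the count of Chebyshev, Gr\"ubler and Kutzbach predicts that the mechanism has
\begin{equation}
\label{eq:grubler}
6(|V|-1)-\sum_{e\in E}(6-f(e))
\end{equation}
degrees of freedom.
This is only a lower bound, and corrections to such counts have been sought since the nineteenth century; see the surveys~\cite{gogu,schicho}.
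Some failures are caused by a special geometry, which no formula in terms of $G$ can detect.
The {\em generic mobility problem} is to find the correct formula when the joints are placed generically.
Tay~\cite{tay84} solved it for bodies connected by bars.
For hinges the answer is as follows.

\begin{proposition}[\cite{tay89,whiteley88}]
\label{prop:hinge}
A generic mechanism in $\R^3$ whose joints are all hinges is infinitesimally rigid if and only if five copies of each edge of $G$ suffice to pack six spanning trees.
\end{proposition}

A hinge is equivalent to five bars in a special position, and Proposition~\ref{prop:hinge} says that this special position is harmless.
Katoh and Tanigawa~\cite{kt}, in proving the Molecular Conjecture, showed that it remains harmless when the hinges of each body are made coplanar.
Both results hold in every dimension.

For other joints the special position does matter.
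A ball joint imposes three constraints, but two ball joints between the same two bodies impose only five, since the bodies can turn about the line through the two centers.
This is the ``double banana'' of bar-and-joint rigidity.
It was conjectured that nothing else goes wrong when all the joints are ball joints (also called pins).
Let $d_G(X,Y)$ be the number of edges between $X$ and $Y$, and let $w(0)=0$, $w(1)=3$, $w(2)=5$ and $w(m)=6$ for $m\geq 3$.

\begin{conjecture}[see \cite{kiraly,jjv}]
\label{conj:pin}
A generic mechanism whose joints are all ball joints is infinitesimally rigid if and only if
$\sum_{\{X,Y\}\subseteq\cP}w(d_G(X,Y))\geq 6(|\cP|-1)$ for every partition $\cP$ of $V$.
\end{conjecture}

Jackson, Jord\'an and Vill\'anyi~\cite{jjv} recently proved the analogue of this conjecture for the $C_2^1$-cofactor matroid.
We also recall an announcement by D.~Zheng of a proof of the conjecture itself, which bounds the dimension of the set of screw assignments whose differences along a sparse graph are pure rotations.
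We have not been able to consult that work.
We claim no priority for the case of ball joints alone, and a dimension count of this kind is our starting point as well.

Mixed constraints were studied by Haller et al.~\cite{haller}, who introduced {\em body-and-cad frameworks} to model the $21$ coincidence, angle and distance constraints of CAD software.
Lee-St.John and Sidman~\cite{ls} gave a tree-packing characterization for $20$ of them, treating the nonzero entries of the rigidity matrix as independent indeterminates.
They left open the systems that contain a point-point coincidence, that is, a ball joint.

Mixing the joints creates obstructions which occur neither for hinges nor for ball joints.
For example, take four bodies $u,u',v,v'$.
Connect $u$ to $u'$, and $v$ to $v'$, by a joint that allows all translations and no rotation (three prismatic joints in series).
Put ball joints on $uv$, $vu'$, $u'v'$ and $v'u$, with centers $p_1,p_2,p_3,p_4$.
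The count (\ref{eq:grubler}) is zero, it is positive for every proper subsystem on at least two bodies, and no two bodies share two joints.
Nevertheless the mechanism moves: the pair $\{u,u'\}$ can turn relative to $\{v,v'\}$ with angular velocity $p_1-p_2+p_3-p_4$.

In this paper we solve the generic mobility problem for all joints, by showing that cycles of this kind are the only new obstruction.
Let us state the result here for the lower pairs.
Each joint $e$ forbids $a(e)$ dimensions of angular velocity and $b(e)$ dimensions of pure translation, as listed in Table~\ref{tab:joints}.
A {\em nested pair} $(\cP,\cQ)$ consists of two partitions of $V$ such that $\cP$ refines $\cQ$.
We write $\delta(\cP)$ for the set of edges whose ends lie in different parts of $\cP$.

\begin{table}[t]
\centering
\begin{tabular}{c|cccccc|ccc}
 & hinge & helical & prismatic & cylindrical & ball & planar & universal & bar & angle\\ \hline
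$a$ & 2 & 2 & 3 & 2 & 0 & 2 & 1 & 0 & 1\\
$b$ & 3 & 3 & 2 & 2 & 3 & 1 & 3 & 1 & 0
\end{tabular}
\caption{The numbers $a$ and $b$ for the six lower pairs and for three other constraints.}
\label{tab:joints}
\end{table}

\begin{theorem}
\label{thm:lower}
The degree of freedom of a generic mechanism made of lower pairs is
\begin{equation*}
\max_{(\cP,\cQ)}\Big\{3(|\cP|-1)+3(|\cQ|-1)-\sum_{e\in\delta(\cP)}b(e)-\sum_{e\in\delta(\cQ)}a(e)+\nu(\cP,\cQ)\Big\}.
\end{equation*}
The maximum is over all nested pairs.
The term $\nu(\cP,\cQ)$ is the number of pairs $\{X,Y\}\subseteq\cQ$ such that the ball and planar joints between $X$ and $Y$ contain a cycle after each part of $\cP$ is contracted to a vertex.
\end{theorem}

Our main result, Theorem~\ref{thm:main}, gives the same formula when each joint is an arbitrary linear space of screws.
The only change is that the cycles counted by $\nu$ must satisfy a condition on pitches and a parity condition.
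Thus a joint may be any of the $21$ cad constraints, or a whole subassembly of arbitrary special geometry that is attached to the rest through two bodies.
The theorem also identifies the rigid components, and the classes of bodies that can only translate relative to each other.

Our result concerns three dimensions, and different joints are placed independently.
It therefore does not contain the theorem of~\cite{kt}, nor does it treat a joint shared by three or more bodies.

The proof does not use an inductive construction of graphs.
We take one generic motion and estimate its transcendence degree in two ways.
The degree is large, because the motion fits a generic placement of the joints.
It is small, because each joint of constant pitch forces two vectors built from the motion to be orthogonal.
The main difficulty is to show that these quadratic conditions are independent, apart from linear identities between them.

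The paper has seven sections.
Section~\ref{sec:mech} defines mechanisms with arbitrary joints.
Section~\ref{sec:def} introduces the deficiency and shows that it is a lower bound on the degree of freedom.
Section~\ref{sec:lin} contains two lemmas of linear algebra.
In Section~\ref{sec:orth} we prove the dimension bound for orthogonality conditions.
In Section~\ref{sec:main} we state the main theorem and derive its corollaries, and in Section~\ref{sec:proof} we prove it.

\section{Spatial Mechanisms}
\label{sec:mech}

\subsection{Screws}
An infinitesimal motion of a rigid body is a velocity field $x\mapsto\omega\times x+\tau$.
We identify it with the {\em screw} $(\omega,\tau)\in\R^3\times\R^3$ and call $\omega$ its {\em angular velocity}.
The screws with $\omega=0$ form the space $T$ of {\em translations}.
An element $x\mapsto Rx+t$ of the group $\SE$ of rigid displacements acts on screws by
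\begin{equation*}
(\omega,\tau)\mapsto(R\omega,\ R\tau+t\times R\omega).
\end{equation*}
This action preserves $|\omega|^2$ and $\omega\cdot\tau$.
Hence, for each $h\in\R$, it preserves the nondegenerate quadratic form
\begin{equation*}
q_h(\omega,\tau)=\omega\cdot(\tau-h\omega).
\end{equation*}
If $\omega\neq0$, the unique $h$ with $q_h(\omega,\tau)=0$ is the {\em pitch} of the screw.
The orbit of such a screw has dimension four, and consists of the screws with the same pitch and the same $|\omega|$.
The orbit of a nonzero translation is a $2$-sphere in $T$.

\subsection{Joints}
A {\em joint} is a linear subspace $U$ of $\R^6$, thought of as the set of permitted relative screws.
Let $\Omega(U)\subseteq\R^3$ be the space of angular velocities of the screws in $U$, and put
\begin{equation*}
a(U)=3-\dim\Omega(U),\qquad b(U)=3-\dim(U\cap T).
\end{equation*}
Then $a(U)+b(U)=6-\dim U$.

We say that $U$ has {\em constant pitch} $h$ if $U\not\subseteq T$ and $q_h$ vanishes on $U$.
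In this case $\dim U\leq3$, because $q_h$ is nondegenerate.
A joint of constant pitch and of dimension three is called {\em critical}.
The critical lower pairs are the ball joint $\{(\omega,0):\omega\in\R^3\}$ and the planar joint $\{(\omega,\tau):\omega\in\R n,\ \tau\cdot n=0\}$, where $n$ is the normal of the plane.
Both have pitch zero and an even value of $a$.

\subsection{Mechanisms and genericity}
A {\em jointed graph} is a loopless multigraph $G=(V,E)$ with a joint $U_e$ for each $e\in E$.
We write $a(e)$ and $b(e)$ for $a(U_e)$ and $b(U_e)$, and $h_e$ for the pitch of $U_e$ when it is constant.
Functions on edges are extended to edge sets by summation.

A {\em mechanism} is a pair $(G,\bp)$ with $\bp:E\to\SE$.
Orient the edges arbitrarily, and for $S:V\to\R^6$ and $e=uv$ let $S_e=S(u)-S(v)$.
We call $S$ an (infinitesimal) {\em motion} of $(G,\bp)$ if
\begin{equation}
\label{eq:motion}
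S_e\in\bp(e)U_e\qquad\text{for all }e\in E.
\end{equation}
The motions form a linear space $Z(G,\bp)$, which contains the constant maps.
The {\em degree of freedom} of $(G,\bp)$ is $\dim Z(G,\bp)-6$, and $(G,\bp)$ is {\em infinitesimally rigid} if this number is zero.

We call a subfield $k$ of $\R$ {\em closed} if it contains every real number that is algebraic over $k$.
We write $\td_k(\cdot)$ for the transcendence degree over $k$ of the field generated by the coordinates of the listed objects.
Given $G$, fix a countable closed field $k$ over which all the $U_e$ are defined.
We say that $\bp$ is {\em generic} if $\td_k(\bp)=6|E|$.
Almost every $\bp$ is generic.

\begin{lemma}
\label{lem:generic}
Let $\bp$ be generic, and suppose that a linear equation with coefficients in $k$ holds for all $S\in Z(G,\bp)$.
Then it also holds for $gS$, where $S\in Z(G,\bp)$ and $g$ is the translation by any vector of $k^3$.
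\end{lemma}
\begin{proof}
The equation holds on $Z(G,\bp)$ if and only if adding it to the system (\ref{eq:motion}) does not increase the rank.
Since $\SE^E$ is an irreducible variety, all generic placements satisfy the same polynomial equations over $k$.
Hence the equation holds on $Z(G,\bp')$ for every generic $\bp'$.
Now $g\bp$ is generic, and $Z(G,g\bp)=gZ(G,\bp)$.
\end{proof}

\section{Nested Partitions and Deficiency}
\label{sec:def}

Let $(\cP,\cQ)$ be a nested pair.
For distinct $X,Y\in\cQ$, let $G_{XY}$ be the bipartite multigraph whose vertices are the parts of $\cP$ contained in $X\cup Y$, and whose edges are the edges of $G$ between $X$ and $Y$.
Let $C$ be a cycle of $G_{XY}$ with consecutive edges $e_1,\dots,e_{2l}$, where $l=1$ is allowed.
We call $C$ {\em balanced} if all its joints are critical and $\sum_i(-1)^ih_{e_i}=0$.
We call it {\em resonant} if it is balanced and $a(C)$ is even.

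Let $\nu(\cP,\cQ)$ be the number of pairs $\{X,Y\}\subseteq\cQ$ for which $G_{XY}$ has a resonant cycle.
For lower pairs this is the number defined in Theorem~\ref{thm:lower}.
The {\em deficiency} of $(\cP,\cQ)$ is
\begin{equation*}
\de_G(\cP,\cQ)=3(|\cP|-1)+3(|\cQ|-1)-b(\delta(\cP))-a(\delta(\cQ))+\nu(\cP,\cQ),
\end{equation*}
and $\de(G)$ denotes its maximum over all nested pairs.

To explain this count, let $H=H(\cP,\cQ)$ be the space of maps $S:V\to\R^6$ which are constant on each part of $\cP$ and whose angular velocity is constant on each part of $\cQ$.
Its dimension is $3|\cP|+3|\cQ|$.
For $S\in H$ the screw $S_e$ lies in the space $T_e$, where
\begin{equation*}
(T_e,\,c(e))=\begin{cases}
(\R^6,\ a(e)+b(e)) & \text{if } e\in\delta(\cQ),\\
(T,\ b(e)) & \text{if } e\in\delta(\cP)\setminus\delta(\cQ),\\
(0,\ 0) & \text{otherwise.}
\end{cases}
\end{equation*}
Let $\Lambda_e$ be the space of linear functionals on $T_e$ that vanish on $T_e\cap\bp(e)U_e$.
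It has dimension $c(e)$, and $c(E)=b(\delta(\cP))+a(\delta(\cQ))$.
The transpose of the rigidity matrix on $H$ is the map
\begin{equation*}
\Psi:\bigoplus_{e\in E}\Lambda_e\to H^*,\qquad \Psi(f)(S)=\sum_{e\in E}f_e(S_e).
\end{equation*}
Its image is the annihilator of $Z(G,\bp)\cap H$, and therefore
\begin{equation}
\label{eq:index}
\dim(Z(G,\bp)\cap H)=3|\cP|+3|\cQ|-c(E)+\dim\ker\Psi.
\end{equation}

\begin{lemma}
\label{lem:parity}
Let $C$ be a balanced cycle of $G_{XY}$.
For any $\bp$, the space of elements of $\ker\Psi$ supported on $C$ has dimension congruent to $a(C)+1$ modulo $2$.
\end{lemma}
\begin{proof}
Orient the edges $e_1,\dots,e_{2l}$ of $C$ from $X$ to $Y$.
For $S\in H$ we can write $S_{e_i}=(\omega,\tau_i+h_{e_i}\omega)$ with a common $\omega$.
Since $C$ is balanced, the tuples $(\omega,\tau_1,\dots,\tau_{2l})$ that arise are exactly those with $\sum_i(-1)^i\tau_i=0$.
They form a space of dimension $3|C|$, on which the joints of $C$ impose $3|C|$ equations.
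The required dimension is thus the dimension of the solution space of this square system.

Let $U_i$ be the space of pairs $(\omega,\tau_i)$ permitted by $e_i$, and let $\Omega_i=\Omega(U_i)$.
The space $U_i$ has dimension three, and $\omega\cdot\tau_i$ vanishes on it.
Hence the vectors $\tau_i$ with $(0,\tau_i)\in U_i$ form the space $\Omega_i^\perp$, and the map $\omega\mapsto\tau_i\bmod\Omega_i^\perp$ is an alternating form on $\Omega_i$.
Extending this form to a skew-symmetric matrix $K_i$, we have
\begin{equation*}
U_i=\{(\omega,K_i\omega+n_i):\omega\in\Omega_i,\ n_i\in\Omega_i^\perp\}.
\end{equation*}
Put $\Omega=\bigcap_i\Omega_i$ and $K=\sum_i(-1)^iK_i$.
A vector $\omega$ extends to a solution if and only if $\omega\in\Omega$ and $K\omega\in\sum_i\Omega_i^\perp=\Omega^\perp$.
These vectors form the radical of an alternating form on $\Omega$, whose dimension has the parity of $\dim\Omega$.
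The solutions with $\omega=0$ form a space of dimension $\sum_i\dim\Omega_i^\perp-\dim\Omega^\perp=a(C)-3+\dim\Omega$.
Adding the two dimensions proves the lemma.
\end{proof}

\begin{lemma}
\label{lem:lowerbound}
For any $\bp$ and any nested pair, $\dim(Z(G,\bp)\cap H(\cP,\cQ))\geq6+\de_G(\cP,\cQ)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:parity}, every resonant cycle supports a nonzero element of $\ker\Psi$.
The graphs $G_{XY}$ are edge-disjoint, so $\dim\ker\Psi\geq\nu(\cP,\cQ)$.
Now apply (\ref{eq:index}).
\end{proof}

\section{Products and Overlaps of Subspaces}
\label{sec:lin}

In this section $k$ is a subfield of $\R$ and $L$ is a finite-dimensional vector space over $k$.
We refer to~\cite{oxley} for matroid terminology.

\subsection{Products of linear forms}
Suppose that nonzero vectors $x_e,y_e\in L$ are given for each element $e$ of a finite set $F$.
We regard them as linear forms on $L^*$, so that the product $x_ey_e$ is a nonzero quadratic form.
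These products represent a matroid on $F$, which we call the {\em product matroid}.
We denote its rank function by $\rho$.
For $F'\subseteq F$, let $L(F')$ be the span of $\{x_e,y_e:e\in F'\}$, and let $r(F')=\dim L(F')$.

The following lemma is a variant of Kneser's theorem for products of linear codes, due to Mirandola and Z\'emor~\cite{mz}.
We include a proof of the form we need.

\begin{lemma}
\label{lem:kneser}
If the product matroid on $F\neq\emptyset$ is connected, then $\rho(F)\geq r(F)-1$.
In particular, every circuit $C$ of a product matroid satisfies $|C|\geq r(C)$.
\end{lemma}
\begin{proof}
Singletons satisfy the inequality.
Let $F'$ be a maximal nonempty subset satisfying it, and suppose that $F'\neq F$.
By connectivity, a base of $F\setminus F'$ becomes dependent when $F'$ is contracted.
It therefore contains a circuit $C$ of the contraction, and $\rho(F'\cup C)=\rho(F')+|C|-1$.
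There are nonzero scalars $\mu_e$ such that $q=\sum_{e\in C}\mu_ex_ey_e$ is a combination of the products of $F'$.
We have $q\neq0$, because $C$ is independent before the contraction.

Map $L^*$ to $k^{2|C|}$ by evaluating $x_e$ and $y_e$ for $e\in C$.
Let $M$ be the image, and let $M_0$ be the image of $L(F')^\perp$.
Then $\dim M_0=r(F'\cup C)-r(F')$.
Equip $k^{2|C|}$ with the nondegenerate quadratic form $\sum_e\mu_e\xi_e\eta_e$, which pulls back to $q$.
Since $q$ is a polynomial in the elements of $L(F')$, the space $M_0$ is orthogonal to $M$.
Since $q\neq0$, it is a proper subspace of $M$.
Thus $2\dim M_0<\dim M_0+\dim M\leq2|C|$, and $\dim M_0\leq|C|-1$.
So $F'\cup C$ also satisfies the inequality, a contradiction.
\end{proof}

\subsection{Overlaps of graphic subspaces}
The {\em overlap} of a finite family $(M_i)_{i\in I}$ of subspaces of a vector space is
\begin{equation*}
\ov(I)=\sum_{i\in I}\dim M_i-\dim\sum_{i\in I}M_i.
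\end{equation*}
It is the dimension of the space of {\em relations} $\{(m_i)\in\bigoplus_iM_i:\sum_im_i=0\}$.
It cannot increase when the $M_i$ are replaced by subspaces, that is,
\begin{equation}
\label{eq:overlap}
\dim\sum_{i\in I}M_i'\geq\sum_{i\in I}\dim M_i'-\ov(I)\qquad\text{whenever }M_i'\subseteq M_i.
\end{equation}

Let $W$ be a finite set, and denote the standard basis vectors of $k^W$ by $[w]$ for $w\in W$.
A subspace of $k^W$ is {\em graphic} if it is spanned by the vectors $[w]-[w']$ for the edges $ww'$ of some graph on $W$.
The next lemma will be used to exclude unexpected linear relations between the velocities of the bodies.
Tensor products with $\R^3$ are taken over $k$ and are regarded as real vector spaces.

\begin{lemma}
\label{lem:graphic}
Let $N\subseteq k^W$ be a subspace of dimension $t\geq1$ in which every nonzero vector has coordinate sum zero and at least three nonzero coordinates.
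Let $M_1,\dots,M_{3t}$ be graphic subspaces, and suppose that $N\otimes\R^3$ has a basis $\zeta_1,\dots,\zeta_{3t}$ with $\zeta_j\in(M_j\cap N)\otimes\R^3$.
Then the images of $M_1,\dots,M_{3t}$ in $k^W/N$ have overlap at least $t$.
\end{lemma}
\begin{proof}
Write $N=\bigoplus_lN_l$, where the $N_l$ are nonzero, have pairwise disjoint supports $W_l$, and cannot be split further in this way.
Let $N^+$ be the space of vectors that are supported on $\bigcup_lW_l$ and have sum zero on each $W_l$.
Then $N\subseteq N^+$ and $\dim N^+=\sum_l(|W_l|-1)$.
Put
\begin{equation*}
g_j=\dim(M_j\cap N^+)-\dim(M_j\cap N).
\end{equation*}
The images of the spaces $M_j\cap N^+$ have dimensions $g_j$ and lie in $N^+/N$.
Hence the overlap in question is at least $\sum_jg_j-\dim N^++t$, and it suffices to show that $\sum_jg_j\geq\dim N^+$.

Take a graph defining $M_j$, and identify each $W_l$ to a single vertex.
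Each cycle (or loop) of the resulting graph gives a {\em cycle vector}, namely the sum of the original vectors $[w]-[w']$ along it.
The cycle vectors span $M_j\cap N^+$, and each has at most two nonzero coordinates in each $W_l$.
Hence no nonzero cycle vector lies in $N$.
Since $M_j\cap N\neq0$, we get $g_j\geq1$.

Choose $g_j$ cycle vectors forming a basis of $M_j\cap N^+$ modulo $M_j\cap N$.
Reducing the other cycle vectors by these, we see that $M_j\cap N$ is spanned by combinations of at most $g_j+1$ cycle vectors.
Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis of $\R^3$.
It follows that $\zeta_j$ is a real combination of tensors $z\otimes\mathbf e_i$, where $z$ lies in some $N_l$ and has at most $2g_j+2$ nonzero coordinates.
By the multilinearity of the determinant, we can select one such tensor $z_j\otimes\mathbf e_{i(j)}$ for each $j$, with $z_j\in N_{l(j)}$, so that the selected tensors form a basis of $N\otimes\R^3$.

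Fix $i$ and $l$, and let $J$ be the set of $j$ with $i(j)=i$ and $l(j)=l$.
Then $\{z_j:j\in J\}$ is a basis of $N_l$.
As $N_l$ cannot be split, the supports of these vectors form a connected hypergraph on $W_l$.
Therefore
\begin{equation*}
|W_l|-1\leq\sum_{j\in J}(2g_j+1)\leq3\sum_{j\in J}g_j.
\end{equation*}
Summing over all $i$ and $l$ gives $3\dim N^+\leq3\sum_jg_j$.
\end{proof}

\section{Sparse Systems of Orthogonality Conditions}
\label{sec:orth}

A linear map from an $n$-dimensional space to $\R^3$ depends on $3n$ parameters.
In this section we show that each member of a sparse system of orthogonality conditions removes one parameter, provided that the map satisfies no linear relation over the ground field.

\begin{theorem}
\label{thm:orth}
Let $k\subseteq\R$ be a closed field, let $L$ be a finite-dimensional vector space over $k$, and let $\sigma:L\to\R^3$ be an injective $k$-linear map.
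Let $x_e,y_e$ $(e\in F)$ be nonzero vectors of $L$ such that
\begin{description}
\item[(i)] $\sigma(x_e)\cdot\sigma(y_e)=0$ for all $e\in F$,
\item[(ii)] the products $x_ey_e$ are linearly independent, and
\item[(iii)] $|F'|<r(F')$ for every nonempty proper subset $F'$ of $F$.
\end{description}
Then $\td_k(\sigma)\leq3\dim L-|F|$.
\end{theorem}

\begin{proof}
Let us first outline the argument.
If the gradients of the equations (i) are dependent, we adjoin the coefficients of a dependence to $k$.
Over the larger field $\sigma$ has a kernel, of dimension $s$ say, and passing to the quotient saves $3s$ parameters.
We shall show that the number of adjoined parameters and the number of equations lost in the quotient add up to at most $3s$.

We use induction on $n=\dim L$, the case $n=0$ being trivial.
If $L(F)\neq L$, we apply the induction hypothesis to $L(F)$, since each further dimension adds at most three to the transcendence degree.
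So assume that $L(F)=L$.
By (iii), we have $|F'|\leq r(F')$ for all $F'\subseteq F$, including $F'=F$.

The gradient at $\sigma$ of the equation (i) for $e$ is
\begin{equation*}
J_e=x_e\otimes\sigma(y_e)+y_e\otimes\sigma(x_e)\in L\otimes\R^3.
\end{equation*}
If the $J_e$ are linearly independent over $\R$, the conclusion follows from the Jacobian criterion.
Otherwise take a minimal dependent set $C\subseteq F$ and a dependence $\sum_{e\in C}\lambda_eJ_e=0$, normalized so that one $\lambda_e$ equals $1$.
Let $k'$ be the smallest closed field containing $k$ and $\lambda$, and let $\ell=\td_k(\lambda)$.

Put $L'=L\otimes_kk'$, and write $L'(F')$ for the $k'$-span of $L(F')$.
Extend $\sigma$ to a $k'$-linear map on $L'$, let $D$ be its kernel, and put
\begin{equation*}
s=\dim D,\qquad\bar L=L'/D.
\end{equation*}
A bar will denote an image in $\bar L$, and $\bar r(F')$ is the dimension of the image $\bar L(F')$ of $L'(F')$.
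The vectors $\sigma(x_e)$ and $\sigma(y_e)$ are real, nonzero and orthogonal, so $\bar r(\{e\})=2$ for all $e$.

Consider the symmetric tensor
\begin{equation*}
B=\sum_{e\in C}\lambda_e(x_e\otimes y_e+y_e\otimes x_e)\in L'\otimes L'.
\end{equation*}
It is nonzero by (ii).
Applying $\sigma$ to its second factor gives $\sum_e\lambda_eJ_e=0$, so $B\in L'\otimes D$.
By symmetry,
\begin{equation}
\label{eq:BD}
B\in D\otimes D.
\end{equation}
In particular $s\geq1$.

We next measure how $D$ varies with the parameters.
Let $t_1,\dots,t_\ell$ be a transcendence basis of $k'$ over $k$, and choose $c_1,\dots,c_\ell\in k$ linearly independent over $\mathbb Q$.
The derivation $\partial=\sum_ic_it_i\,\partial/\partial t_i$ has distinct eigenvalues on distinct monomials, so its field of constants in $k(t_1,\dots,t_\ell)$ is $k$.
It extends uniquely to $k'$.
Its constants in $k'$ are algebraic over $k$, and hence lie in $k$.
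We let $\partial$ act coordinatewise on $L'$, its dual and its tensor powers, with respect to a basis of $L$.
Define
\begin{equation*}
\varphi:D\to\bar L,\quad\varphi(z)=\overline{\partial z},\qquad\qquad
\psi:\ker\varphi\to\bar L,\quad\psi(z)=\overline{\partial^2z}.
\end{equation*}
Both maps are $k'$-linear by the Leibniz rule.
Let $s_1=\rank\varphi$ and $s_2=\dim\ker\varphi$, so that $s_1+s_2=s$.

Every nonzero $\partial$-invariant subspace of $L'$ contains a nonzero vector of $L$.
Indeed, a vector of minimal support with one coordinate equal to $1$ must have derivative zero.
Since $D\cap L=0$, no nonzero subspace of $D$ is $\partial$-invariant.
On the other hand, $L'(F')$ is $\partial$-invariant for every $F'\subseteq F$.
Consequently,
\begin{align}
\label{eq:phi}
L'(F')\cap D\neq0\quad&\Longrightarrow\quad0\neq\varphi(L'(F')\cap D)\subseteq\bar L(F'),\\
\label{eq:psi}
L'(F')\cap\ker\varphi\neq0\quad&\Longrightarrow\quad0\neq\psi(L'(F')\cap\ker\varphi)\subseteq\bar L(F').
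\end{align}

We also need a counting inequality.
Let $F_i$ $(i\in I)$ be disjoint subsets of $F$, and let $\ov(I)$ be the overlap of the spaces $\bar L(F_i)$.
Since $\sum_i|F_i|\leq r(\bigcup_iF_i)\leq\bar r(\bigcup_iF_i)+s$, we have
\begin{equation}
\label{eq:count}
\sum_{i\in I}(|F_i|-\bar r(F_i)+1)\leq s+|I|-\ov(I).
\end{equation}

\begin{claim}
\label{claim:lost}
There is a set $F^*\subseteq F$ with $|F^*|\geq|F|-s-s_1$ such that the vectors $\bar x_e,\bar y_e$ $(e\in F^*)$ satisfy {\rm(ii)} and {\rm(iii)} in $\bar L$.
\end{claim}
\begin{proof}
The function $\bar r-1$ is nondecreasing and submodular, and it is positive on nonempty sets.
By a theorem of Edmonds~\cite{edmonds} (see also~\cite[Section~13.4]{frank}), the sets all of whose nonempty subsets $F'$ satisfy $|F'|\leq\bar r(F')-1$ are the independent sets of a matroid on $F$.
The rank of this matroid is the minimum of $|F_0|+\sum_{i\in I}(\bar r(F_i)-1)$ over all partitions of $F$ into a possibly empty set $F_0$ and nonempty sets $F_i$ $(i\in I)$.
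Let $F^*$ be a base.
It satisfies (iii) by definition, and (ii) by Lemma~\ref{lem:kneser}.

Take a minimizing partition.
We may assume that $|F_i|\geq\bar r(F_i)$ for all $i\in I$, as any other part can be moved into $F_0$.
Then $L'(F_i)\cap D\neq0$.
This follows from (iii) if $F_i\neq F$, and from $L(F)=L$ if $F_i=F$.
By (\ref{eq:phi}), each $\bar L(F_i)$ contains a line lying in the image of $\varphi$, so (\ref{eq:overlap}) gives $s_1\geq|I|-\ov(I)$.
Finally, $|F|-|F^*|$ is the left side of (\ref{eq:count}), which is at most $s+s_1$.
\end{proof}

\begin{claim}
\label{claim:parameters}
$\ell\leq s+s_2$.
\end{claim}
\begin{proof}
Let $\mathcal R=\{\mu\in(k')^C:\sum_e\mu_e\bar x_e\bar y_e=0\}$.
By (\ref{eq:BD}), we have $\lambda\in\mathcal R$.
For any derivation $\partial'$ of $k'$ over $k$, (\ref{eq:BD}) also gives $\partial'B\in D\otimes L'+L'\otimes D$, and so $\partial'\lambda\in\mathcal R$.
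The vectors $\partial'\lambda$ form a space of dimension $\ell$, and they vanish in the coordinate where $\lambda_e=1$.
Hence $\dim\mathcal R\geq\ell+1$.

Let $C_i$ $(i\in I)$ be the connected components of the matroid on $C$ represented by the products $\bar x_e\bar y_e$.
In the rest of this proof, overlaps refer to the spaces $\bar L(C_i)$.
Lemma~\ref{lem:kneser} and (\ref{eq:count}) give
\begin{equation*}
\ell+1\leq\sum_{i\in I}(|C_i|-\bar r(C_i)+1)\leq s+|I|-\ov(I).
\end{equation*}
If $|I|=1$, we are done.
Assume that $|I|\geq2$.
We shall show that $|I|-\ov(I)\leq s_2$.

Let $B_i$ be the part of the sum $B$ indexed by $C_i$.
We view it both as a symmetric bilinear form on $(L')^*$ and as a map from $(L')^*$ to $L'(C_i)$.
The space $\mathcal R$ is the direct sum of its restrictions to the components, and it contains $\lambda$ and $\partial\lambda$.
Hence both $B_i$ and $\partial B_i$ vanish on $D^\perp\times D^\perp$.
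In particular, the space $D_i=B_i(D^\perp)$ is contained in $L'(C_i)\cap D$.
If $D_i$ were zero, we would have $B_i\in L'\otimes D$, that is, $\sum_{e\in C_i}\lambda_eJ_e=0$.
This contradicts the minimality of $C$, so $D_i\neq0$.

The key observation is that $\varphi(D_i)$ has even dimension.
For $u,u'\in D^\perp=\bar L^*$ we have
\begin{equation*}
\langle\varphi(B_iu),u'\rangle=(\partial B_i)(u,u')+B_i(\partial u,u')=B_i(\partial u,u').
\end{equation*}
Differentiating $B_i(u,u)=0$ gives $B_i(\partial u,u)=0$.
Thus the bilinear form on the left is alternating, and its rank $\dim\varphi(D_i)$ is even.

Let $I_1$ be the set of $i$ with $L'(C_i)\cap\ker\varphi\neq0$, and let $I_2=I\setminus I_1$.
By (\ref{eq:psi}) and (\ref{eq:overlap}),
\begin{equation}
\label{eq:I1}
s_2\geq\rank\psi\geq|I_1|-\ov(I_1).
\end{equation}
For $i\in I_2$ the map $\varphi$ is injective on $D_i$, so $\dim\varphi(D_i)\geq2$.
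Writing $\gamma=\dim\sum_{i\in I_2}D_i$, we obtain from (\ref{eq:overlap})
\begin{equation}
\label{eq:I2}
\gamma\geq\dim\sum_{i\in I_2}\varphi(D_i)\geq2|I_2|-\ov(I_2).
\end{equation}

Now project the space of relations among all the $\bar L(C_i)$ onto the coordinates in $I_2$.
The kernel has dimension $\ov(I_1)$.
The image contains the relations within $I_2$, so it has dimension at least $\ov(I_2)$.
Moreover, for every $u\in(L')^*$ the family $(\overline{B_iu})_{i\in I}$ is a relation, because $Bu\in D$.
Its projection vanishes if and only if $u$ annihilates $D_i$ for all $i\in I_2$.
So the image also has dimension at least $\gamma$.
By (\ref{eq:I2}),
\begin{equation*}
\ov(I)\geq\ov(I_1)+\max\{\ov(I_2),\gamma\}\geq\ov(I_1)+|I_2|.
\end{equation*}
Together with (\ref{eq:I1}), this yields $|I|-\ov(I)\leq|I_1|-\ov(I_1)\leq s_2$.
\end{proof}

The map $\bar L\to\R^3$ induced by $\sigma$ is injective, and $\dim\bar L=n-s<n$.
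We apply the induction hypothesis to it, with the field $k'$ and the set $F^*$.
By Claims~\ref{claim:lost} and~\ref{claim:parameters},
\begin{equation*}
\td_k(\sigma)\leq\ell+\td_{k'}(\sigma)\leq(s+s_2)+3(n-s)-(|F|-s-s_1)=3n-|F|.\qedhere
\end{equation*}
\end{proof}

\section{The Mobility of Generic Mechanisms}
\label{sec:main}

For a mechanism $(G,\bp)$, let $\cP^*$ be the partition of $V$ into {\em rigid components}: two bodies are in the same part if every motion gives them the same screw.
Let $\cQ^*$ be the partition in which two bodies are in the same part if every motion gives them the same angular velocity.
We can now state the main theorem, which contains Theorem~\ref{thm:lower}.

\begin{theorem}
\label{thm:main}
Let $G$ be any jointed graph and let $\bp$ be generic.
Then the degree of freedom of $(G,\bp)$ is $\de(G)$.
Moreover, $(\cP^*,\cQ^*)$ is the unique coarsest nested pair of maximum deficiency.
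\end{theorem}

We postpone the proof to Section~\ref{sec:proof} and first derive some consequences.
The first one passes from infinitesimal to finite motions.
Suppose that each $U_e$ is the Lie algebra of a closed subgroup of $\SE$, as is the case for the lower pairs.
Let $\Gamma_e$ be the conjugate of this subgroup by $\bp(e)$.
The {\em configuration space} of $(G,\bp)$ is the set of $g\in\SE^V$ with $g_u^{-1}g_v\in\Gamma_e$ for all $e=uv\in E$.

\begin{corollary}
\label{cor:finite}
If $\bp$ is generic, then near the identity the configuration space is a smooth manifold of dimension $6+\de(G)$.
\end{corollary}
\begin{proof}
The configuration space is a fiber of the map $g\mapsto(g_u^{-1}g_v\Gamma_e)_{e=uv}$ from $\SE^V$ to $\prod_e\SE/\Gamma_e$.
The kernel of its differential at $g$ is the space of motions for the placement $e\mapsto g_v\bp(e)$.
This kernel has dimension at least $6+\de(G)$ everywhere by Lemma~\ref{lem:lowerbound}, with equality at the identity by Theorem~\ref{thm:main}.
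So the map has constant rank near the identity.
\end{proof}

Next we consider the case where the correction term can be dropped.
Let $\widetilde G$ be obtained from $G$ by replacing each edge $e$ with $a(e)$ red and $b(e)$ black parallel edges.

\begin{corollary}
\label{cor:trees}
Suppose that every critical joint of $G$ has $a(e)=2$.
(This holds for lower pairs when there is no ball joint.)
Then a generic mechanism $(G,\bp)$ is infinitesimally rigid if and only if $\widetilde G$ has six edge-disjoint spanning trees, three of which are entirely black.
\end{corollary}
\begin{proof}
Two generically placed joints with $a(e)=2$ have no common nonzero angular velocity.
They cannot both lie between the same two parts of $\cQ^*$, so $\nu(\cP^*,\cQ^*)=0$.
By Theorem~\ref{thm:main}, rigidity is then equivalent to
\begin{equation*}
b(\delta(\cP))+a(\delta(\cQ))\geq3(|\cP|-1)+3(|\cQ|-1)\qquad\text{for all nested pairs.}
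\end{equation*}
By the matroid union theorem~\cite{oxley}, the six trees exist if and only if every edge set $F$ of $\widetilde G$ omits at least $3(|\cP_F|-1)+3(|\cQ_F|-1)$ edges.
Here $\cQ_F$ is the partition of $V$ into the components of $F$, and $\cP_F$ is the partition into the components of the black edges of $F$.
It suffices to test the sets consisting of all black edges inside the parts of $\cP$ and all red edges inside the parts of $\cQ$, for a nested pair $(\cP,\cQ)$.
Thus the two conditions agree.
\end{proof}

This is the tree-packing condition of Lee-St.John and Sidman~\cite{ls}, obtained here for actual placements of the joints.
If all the joints are hinges, the inequality reads $3|\delta(\cP)|+2|\delta(\cQ)|\geq3(|\cP|-1)+3(|\cQ|-1)$.
Since $|\cP|\geq|\cQ|$, it follows from its instances with $\cP=\cQ$, and we recover Proposition~\ref{prop:hinge}.
At the other extreme we obtain Conjecture~\ref{conj:pin}.

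\begin{corollary}
\label{cor:pin}
If all the joints are ball joints, then the degree of freedom of a generic mechanism is the maximum of $6(|\cP|-1)-w(\cP)$ over all partitions $\cP$ of $V$, where $w(\cP)=\sum_{\{X,Y\}\subseteq\cP}w(d_G(X,Y))$.
\end{corollary}
\begin{proof}
Any $m$ ball joints between two bodies impose at most $w(m)$ independent constraints, so the maximum is a lower bound.
For the converse, let $(\cP,\cQ)$ be a nested pair.
Each edge of $\delta(\cP)$ contributes at most $6$ to $w(\cP)+w(\cQ)$.
Suppose that $G_{XY}$ has $m$ edges and contains a cycle.
These edges contribute $10$ in total if $m=2$, and at most $3m+6$ if $m\geq3$.
In both cases this is at most $6m-2$.
Hence $w(\cP)+w(\cQ)\leq6|\delta(\cP)|-2\nu(\cP,\cQ)$.
This says that $\de_G(\cP,\cQ)$ is at most the average of $6(|\cP|-1)-w(\cP)$ and $6(|\cQ|-1)-w(\cQ)$.
\end{proof}

\paragraph{Remark.}
For joints given by rational data, Theorem~\ref{thm:main} is a good characterization.
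A lower bound on the generic degree of freedom is certified by a nested pair together with its resonant cycles.
An upper bound is certified by a rational placement, and a random one of polynomial size will do.
In the setting of Corollary~\ref{cor:trees}, matroid union gives a deterministic polynomial-time algorithm.
We do not give such an algorithm for $\de(G)$ in general.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Throughout this section $\bp$ is generic, $Z=Z(G,\bp)$ and $(\cP,\cQ)=(\cP^*,\cQ^*)$.
The symbols $H$, $c$, $\Lambda_e$ and $\Psi$ of Section~\ref{sec:def} refer to this pair, and so $Z\subseteq H$.
It is enough to prove that
\begin{equation}
\label{eq:goal}
\dim Z\leq6+\de_G(\cP,\cQ).
\end{equation}
Indeed, Lemma~\ref{lem:lowerbound} then shows that $\dim Z=6+\de(G)$ and that $(\cP,\cQ)$ has maximum deficiency.
It also shows that $Z\subseteq H(\cP',\cQ')$ for every pair $(\cP',\cQ')$ of maximum deficiency, which means that $\cP'$ refines $\cP$ and $\cQ'$ refines $\cQ$.

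The proof of (\ref{eq:goal}) has four steps:
\begin{itemize}
\item Subsection~\ref{sub:motion} encodes a generic motion as a linear map $\sigma$ satisfying orthogonality conditions.
\item Subsection~\ref{sub:count} bounds $\dim Z$ in terms of the circuits of a product matroid.
\item Subsection~\ref{sub:hidden} shows that $\sigma$ has no kernel.
\item Subsection~\ref{sub:cycles} shows that the circuits are resonant cycles.
\end{itemize}

\subsection{A generic motion}
\label{sub:motion}
Take a basis of $Z$ defined over $k(\bp)$.
Let $S$ be a combination of its members whose real coefficients are algebraically independent over $k(\bp)$.
Then $\td_{k(\bp)}(S)=\dim Z$, and every nonzero coordinate of a screw $S_e$ is transcendental over $k(\bp)$.
A linear equation over $k$ holds for $S$ if and only if it holds on all of $Z$.
In particular, $S$ gives distinct screws to distinct parts of $\cP$, and distinct angular velocities to distinct parts of $\cQ$.

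Let $W$ be the disjoint union of $\cP$ and $\cQ$, so that a set belonging to both appears twice.
An element of $H$ is given by an angular velocity $\omega(X)$ for each $X\in\cQ$ and a vector $\tau(A)$ for each $A\in\cP$.
We identify it with the $k$-linear map $k^W\to\R^3$ that sends $[X]$ to $\omega(X)$ and $[A]$ to $\tau(A)$.
Accordingly $H^*=k^W\otimes\R^3$.
Let $\sigma$ be the map corresponding to $S$, and put
\begin{equation*}
N=\ker\sigma,\qquad L=k^W/N.
\end{equation*}
The induced injective map on $L$ is also denoted by $\sigma$.

Let $E_0$ be the set of edges in $\delta(\cQ)$ whose joints have constant pitch.
Suppose that $e\in E_0$ goes from $A\subseteq X$ to $A'\subseteq Y$, where $A,A'\in\cP$ and $X,Y\in\cQ$.
We define
\begin{equation*}
x_e=[X]-[Y],\qquad y_e=[A]-[A']-h_ex_e.
\end{equation*}
Note that $h_e\in k$, and that $\sigma(x_e)\cdot\sigma(y_e)=q_{h_e}(S_e)=0$.

\begin{lemma}
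\label{lem:N}
Every nonzero vector of $N$ has coordinate sum zero and at least three nonzero coordinates.
For $e\in E_0$, neither $x_e$ nor $y_e$ lies in $N$.
\end{lemma}
\begin{proof}
A vector $z\in N$ is annihilated by every motion.
The constant motions show that its coordinates sum to zero on $\cP$ and on $\cQ$ separately.

Define a linear map $\varepsilon$ on $k^W$ by $\varepsilon[X]=0$ for $X\in\cQ$, and $\varepsilon[A]=[X]$ for $A\in\cP$ with $A\subseteq X\in\cQ$.
Translating $S$ by $t\in k^3$ changes $\sigma(z)$ into $\sigma(z)+t\times\sigma(\varepsilon z)$.
By Lemma~\ref{lem:generic}, it follows that $\varepsilon N\subseteq N$.

For distinct $X,Y\in\cQ$ we have $[X]-[Y]\notin N$.
Thus $x_e\notin N$, and also $y_e\notin N$ because $\varepsilon y_e=x_e$.
Finally, suppose that $[A]-[A']\in N$ for some $A,A'\in\cP$.
Then its image under $\varepsilon$ is in $N$ too.
So $S$ gives the same screw to $A$ and $A'$, and $A=A'$.
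\end{proof}

We may therefore form the product matroid on $E_0$ from the images of $x_e$ and $y_e$ in $L$.
We use $\rho$ and $r$ as in Section~\ref{sec:lin}, and denote the nullity by $\eta(F)=|F|-\rho(F)$.

\subsection{Counting transcendence degrees}
\label{sub:count}

We first determine how much a relative screw tells us about the position of a joint.

\begin{lemma}
\label{lem:fiber}
The number $\td_{k(S_e)}(\bp(e))$ is at most $7-c(e)$ if $e\in E_0$, and at most $6-c(e)$ otherwise.
\end{lemma}
\begin{proof}
Let $O$ be the orbit of $S_e$.
The point $\bp(e)$ lies in the real algebraic set $\{g\in\SE:g^{-1}S_e\in U_e\}$, which is defined over $k(S_e)$.
Its transcendence degree is therefore at most the dimension of this set, which is $6-\dim O+\dim(O\cap U_e)$.

If $e\notin\delta(\cP)$, then $c(e)=0$ and there is nothing to prove.
If $e\in\delta(\cP)\setminus\delta(\cQ)$, then $O$ is a $2$-sphere in $T$ and $\dim(O\cap U_e)=2-b(e)$.
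This gives the bound $6-c(e)$.

Let $e\in\delta(\cQ)$, and let $h$ be the pitch of $S_e$.
Then $\dim O=4$, and $O\cap U_e$ is obtained from the cone $\{s\in U_e:q_h(s)=0\}$ by fixing a positive value of $|\omega|$.
Its dimension is thus smaller than that of the cone.
The cone has dimension at most $\dim U_e=6-c(e)$.
If $e\notin E_0$, then $q_h$ does not vanish on $U_e$, and the cone has dimension at most $5-c(e)$.
The two bounds follow.
\end{proof}

\begin{lemma}
\label{lem:ineq}
The following inequalities hold:
\begin{align}
\label{eq:local}
c(F)+1&\leq3r(F)+\eta(F)\qquad\text{for every nonempty }F\subseteq E_0,\\
\label{eq:global}
c(E)+\dim Z&\leq3\dim L+\eta(E_0).
\end{align}
\end{lemma}
\begin{proof}
Let $F\subseteq E_0$ be nonempty.
The placements $\bp(e)$ and the screws $S_e$ for $e\in F$ together have transcendence degree at least $6|F|+1$ over $k$.
The screws alone generate the same field as the restriction of $\sigma$ to $L(F)$.
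Hence Lemma~\ref{lem:fiber} gives
\begin{equation}
\label{eq:tdF}
\td_k(\sigma|_{L(F)})\geq1+c(F)-|F|.
\end{equation}
In the same way, from $\td_k(\bp,S)=6|E|+\dim Z$ we get
\begin{equation}
\label{eq:tdE}
\td_k(\sigma)\geq\dim Z+c(E)-|E_0|.
\end{equation}

We claim that every nonempty independent set $F$ of the product matroid satisfies $|F|<r(F)$.
A minimal counterexample satisfies the hypotheses of Theorem~\ref{thm:orth}, so that
\begin{equation*}
\td_k(\sigma|_{L(F)})\leq3r(F)-|F|\leq2|F|.
\end{equation*}
This contradicts (\ref{eq:tdF}), because $c(e)\geq3$ for all $e\in E_0$.

Thus Theorem~\ref{thm:orth} applies to a base of any $F\subseteq E_0$.
It gives $\td_k(\sigma|_{L(F)})\leq3r(F)-\rho(F)$ and $\td_k(\sigma)\leq3\dim L-\rho(E_0)$.
Comparing these with (\ref{eq:tdF}) and (\ref{eq:tdE}) proves the lemma.
\end{proof}

\begin{lemma}
\label{lem:circuits}
The product matroid on $E_0$ has exactly $m=\eta(E_0)$ circuits $C_1,\dots,C_m$, and they are pairwise disjoint.
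Each $C_j$ consists of critical joints and satisfies $r(C_j)=|C_j|$.
For every nonempty $I\subseteq\{1,\dots,m\}$, the overlap of the spaces $L(C_j)$ $(j\in I)$ satisfies
\begin{equation}
\label{eq:small}
3\ov(I)<|I|.
\end{equation}
\end{lemma}
\begin{proof}
Let $C$ be a connected component of the matroid with $\eta(C)\geq1$.
By Lemma~\ref{lem:kneser}, we have $r(C)\leq|C|-\eta(C)+1$.
Hence (\ref{eq:local}) gives
\begin{equation*}
3|C|+1\leq c(C)+1\leq3r(C)+\eta(C)\leq3|C|+3-2\eta(C).
\end{equation*}
So $\eta(C)=1$, and equality holds throughout.
A connected matroid of nullity one is a circuit.
The equalities say that $r(C)=|C|$ and that $c(e)=3$ for all $e\in C$, that is, the joints of $C$ are critical.

For $F=\bigcup_{j\in I}C_j$ we now have $c(F)=3|F|$, $\eta(F)=|I|$ and $r(F)=|F|-\ov(I)$.
Substituting these into (\ref{eq:local}) gives (\ref{eq:small}).
\end{proof}

\subsection{Excluding hidden linear relations}
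\label{sub:hidden}
A nonzero vector of $N$ would be a linear relation that holds for all motions but is not explained by $\cP$ and $\cQ$.
We now show that there is none.

Let $\lambda^j\in k^{C_j}$ be the dependence among the products of $C_j$.
For $e\in C_j$, let $f^j_e$ be $\lambda^j_e$ times the differential of $q_{h_e}$ at $S_e$, and let $f^j_e=0$ for the other edges.
The form $q_{h_e}$ vanishes on $\bp(e)U_e$, which contains $S_e$, so $f^j_e\in\Lambda_e$.
Also $f^j_e\neq0$ for $e\in C_j$, because $q_{h_e}$ is nondegenerate and $S_e\neq0$.
Thus $f^1,\dots,f^m$ are linearly independent.

\begin{lemma}
\label{lem:hidden}
We have $N=0$, and $f^1,\dots,f^m$ is a basis of $\ker\Psi$.
\end{lemma}
\begin{proof}
Let $M_j$ be the span in $k^W$ of the vectors $x_e,y_e$ for $e\in C_j$.
It is a graphic subspace, since $x_e$ and $y_e$ span the same plane as $[X]-[Y]$ and $[A]-[A']$.
Its image in $L$ is $L(C_j)$.
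We have
\begin{equation*}
\Psi(f^j)=\sum_{e\in C_j}\lambda^j_e\big(x_e\otimes\sigma(y_e)+y_e\otimes\sigma(x_e)\big)\in M_j\otimes\R^3.
\end{equation*}
By the choice of $\lambda^j$, the tensor $\sum_e\lambda^j_e(x_e\otimes y_e+y_e\otimes x_e)$ vanishes in $L\otimes L$.
So $\Psi(f^j)$ vanishes in $L\otimes\R^3$, and
\begin{equation}
\label{eq:zeta}
\Psi(f^j)\in(M_j\cap N)\otimes\R^3.
\end{equation}

Every motion annihilates $N$.
Hence $N\otimes\R^3$ is contained in the annihilator of $Z$, which is the image of $\Psi$.
By (\ref{eq:index}) and (\ref{eq:global}), its preimage under $\Psi$ has dimension
\begin{equation*}
\dim\ker\Psi+3\dim N=c(E)+\dim Z-3\dim L\leq m.
\end{equation*}
Therefore $f^1,\dots,f^m$ is a basis of this preimage, and the vectors $\Psi(f^j)$ span $N\otimes\R^3$.

Suppose that $t=\dim N\geq1$.
Choose a set $I$ of $3t$ indices such that the vectors $\Psi(f^j)$ $(j\in I)$ form a basis of $N\otimes\R^3$.
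By Lemma~\ref{lem:N} and (\ref{eq:zeta}), Lemma~\ref{lem:graphic} applies and gives $\ov(I)\geq t$.
This contradicts (\ref{eq:small}).
Thus $N=0$, and the preimage considered above is $\ker\Psi$.
\end{proof}

\subsection{The circuits are resonant cycles}
\label{sub:cycles}

\begin{lemma}
\label{lem:resonant}
Each $C_j$ is a resonant cycle of some $G_{XY}$, and distinct circuits belong to distinct pairs $\{X,Y\}$.
\end{lemma}
\begin{proof}
Write $C=C_j$ and $\lambda=\lambda^j$.
Since $N=0$, the equation $\sum_{e\in C}\lambda_ex_ey_e=0$ is an identity between polynomials in the variables $[w]$, $w\in W$.
Choose $X,Y\in\cQ$ such that the set $C'$ of edges of $C$ in $G_{XY}$ is nonempty.
The product $x_ey_e$ does not depend on the orientation of $e$, so we may orient the edges of $C'$ from $X$ to $Y$.

For a part $A\subseteq X$ of $\cP$, the monomial $[Y][A]$ occurs only in the products of the edges of $C'$ incident to $A$.
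Hence the numbers $\lambda_e$ of these edges sum to zero.
The same holds for the parts of $\cP$ in $Y$.
The coefficient of $[X][Y]$ shows that $\sum_{e\in C'}\lambda_eh_e=0$.
Together these equations give $\sum_{e\in C'}\lambda_ey_e=0$.
Since $x_e$ is the same for all $e\in C'$, the set $C'$ is dependent, and so $C=C'$.

Now $r(C)$ is one more than the rank of $C$ in the graphic matroid of $G_{XY}$.
As $r(C)=|C|$, the edge set $C$ contains exactly one cycle.
It has no vertex of degree one, because all $\lambda_e$ are nonzero.
Thus $C$ is a cycle.
Along it the numbers $\lambda_e$ alternate in sign and have the same absolute value, so $C$ is balanced.
By Lemma~\ref{lem:hidden}, the elements of $\ker\Psi$ supported on $C$ are the multiples of $f^j$.
Lemma~\ref{lem:parity} then shows that $a(C)$ is even.
Hence $C$ is resonant.

Finally, if $C_i$ and $C_j$ with $i\neq j$ lay in the same $G_{XY}$, then $L(C_i)$ and $L(C_j)$ would both contain $[X]-[Y]$.
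Their overlap would be positive, contrary to (\ref{eq:small}).
\end{proof}

By Lemma~\ref{lem:resonant} we have $\eta(E_0)\leq\nu(\cP,\cQ)$, and by Lemma~\ref{lem:hidden} we have $\dim L=|\cP|+|\cQ|$.
Therefore (\ref{eq:global}) gives
\begin{equation*}
\dim Z\leq3|\cP|+3|\cQ|-c(E)+\nu(\cP,\cQ)=6+\de_G(\cP,\cQ).
\end{equation*}
This is (\ref{eq:goal}), and Theorem~\ref{thm:main} is proved.\qed

\end{document}
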